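\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\def\IN{\mathbb N}\def\IZ{\mathbb Z}\def\IR{\mathbb R}\def\IC{\mathbb C}\def\IQ{\mathbb Q}
\def\IU{\mathbb U}\def\IM{\mathbb M}\def\IL{\mathbb L}\def\IF{\mathbb F}
\def\ik{\Bbbk}\def\ia{\mathcal{IA}}\def\IA{\mathbb{IA}}\def\ma{\mathcal}
\def\TC{\mathrm{TC}^0}\def\BIT{\mathrm{BIT}}
\newcommand{\st}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip\noindent}
\newcommand{\pf}{\par\smallskip\noindent{\bf Proof:}\par\nopagebreak\smallskip\noindent}
\newcommand{\eop}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\Large Exponential Periods, Threshold Circuits,\\ and Integrated Algebraic Numbers}

\vspace{0.7cm}
\begin{minipage}{11cm}\footnotesize{\bf Abstract.}
Kaiser has shown that the periods lie in the countable field of integrated algebraic numbers. To reach the Euler constant and the exponential periods with bounded phase, he passed to the ring of exponential integrated algebraic numbers, and he conjectured that the Euler constant lies outside the field. We prove that the ring equals the field, so the conjecture is false. Absolutely convergent oscillatory integrals with an arbitrary definable phase give no new numbers either. In particular the real and imaginary parts of all exponential periods of Kontsevich and Zagier are integrated algebraic. The proof combines o-minimality with a simulation of threshold circuits by power series.
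\end{minipage}
\end{center}

\section*{Introduction and Main Results}

Kaiser [12] starts from the real power series that are algebraic over $\IQ[X]$ and closes them under ring operations, reciprocals, rational polynomial substitutions, rational translations and antiderivatives. This produces the system $\ia=(\ia_n)_{n\in\IN_0}$ of {\bf integrated algebraic power series}. He proves that their coefficients form a countable real closed field $\IA$, the field of {\bf integrated algebraic numbers}, and that $\IA$ contains every real period in the sense of Kontsevich and Zagier [13]. Earlier countable fields containing the periods were defined by computability conditions, see Yoshinaga [21] and Tent and Ziegler [20].

For constants such as the Euler constant $\gamma$, a second number system is introduced in [12]. Let $\widetilde{\ia}(\exp)$ be the o-minimal structure on $\IA$ generated by the restricted integrated algebraic series and the global exponential function. The absolutely convergent integrals of its definable functions form the ring $\IA_{\exp}$ of {\bf exponential integrated algebraic numbers}. This ring contains $\gamma$ and the exponential periods with bounded phase, which are those considered by Commelin, Habegger and Huber [3]. It is conjectured in [12, Comment 5.11] that $\gamma\notin\IA$.

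We show that the second system coincides with the first.

\st{Theorem A}
{\it The structure $\widetilde{\ia}(\exp)$ is volume closed; that is, $\IA_{\exp}=\IA$. In particular, the Euler constant is an integrated algebraic number.}

\bigskip
The restriction on the phase can be removed as well. We identify definable functions with their canonical extensions to the reals.

\st{Theorem B}
{\it Let $f,g:\IR^n\to\IR$ be definable in $\widetilde{\ia}(\exp)$ and let $g$ be integrable. Then
$$\int_{\IR^n}g(x)e^{if(x)}\,dx\in\IA(i).$$
In particular, $\IA(i)$ contains every exponential period in the sense of [13].}

\bigskip
Both results rest on the following source of integrated algebraic series. Here $\TC$ is the class of problems solved by uniform threshold circuits of constant depth and polynomial size, with integers written in binary.

\st{Theorem C}
{\it If $Q\subset\IN_0^d$ belongs to $\TC$ then $\sum_{\nu\in Q}X^\nu\in\ia_d$.}

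\bigskip
Let us explain the method. The proof in [12] that periods lie in $\IA$ uses the closed form of subanalytic integrals due to Comte, Lion and Rolin [4]. We have no such form in the presence of exponentiation. Instead we approximate the integral by finite sums $a_N$ with exponentially small error and prove that $\sum_N a_NX^N\in\ia_1$. The integral is then the value of $(1-X)\sum_Na_NX^N$ at $1$, an interior point of the domain of convergence of that series.

To produce the sums we calculate with Taylor coefficients. The Weierstra\ss{} $\wp$-function gives the multiplication of indices, and multiplication leads to Theorem C. Conversely, the coefficients of an integrated algebraic series can be approximated in $\TC$. Together these two facts allow us to round real numbers inside $\ia$. On the geometric side we transform a definable integral into integrals over $\IR^n$ of exponentially decreasing Gevrey functions, which can be evaluated with the help of rounding.

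Several ideas are borrowed. Approximating power series by threshold circuits goes back to Reif and Tate [17]; see Hesse, Allender and Barrington [9] and Je\v r\'abek [11] for the uniform setting. The logarithmic scales in Section 4 are those of Lion and Rolin [14] and van den Dries and Speissegger [7]. Refined preparation theorems are due to Opris [15] and to Binyamini, Carmon and Novikov [2]. We adjoin exponentials as van den Dries, Macintyre and Marker [6] do. Our derivative bounds are a variant of Pila's mildness [16], and Proposition 4.2 is a version with parameters of Rosenlicht's asymptotic integration [18].

Section 1 sets up the calculus of coefficients. Section 2 proves Theorem C. In Section 3 we introduce moderate functions and integrate them. Section 4 contains the o-minimal geometry, and Section 5 the proofs of Theorems A and B.

\section*{Notations}

We write $\IN=\{1,2,\ldots\}$, $\IN_0=\IN\cup\{0\}$ and $\ik:=\IA$. For $x\in\IR^n$ let $|x|:=\sum_j|x_j|$. The symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise. The letters $C,K\in\IN$ and $\rho\in\,]0,1[$ denote constants that may change from line to line.

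A {\bf restricted function} is a series in $\ia_n$ converging on a neighbourhood of $[-1,1]^n$, viewed as a function on this cube and extended by zero. Let $\ma R_0$ be the real field with all restricted functions, including the constants from $\ik$, and let $\ma R:=(\ma R_0,\exp)$. Definability is always without parameters, and refers to $\ma R$ unless stated otherwise. See [5] for o-minimality.

We use the following results of [12], numbered as in its arXiv version.
\begin{itemize}
\item[(K1)] (2.12) $\ia$ is the smallest {\bf convergent Analysis system}. Such a system is a sequence of rings $\ma S_n$ of convergent real power series in $n$ variables with $\ma S_n=\ma S_{n+1}\cap\IR[[X_1,\ldots,X_n]]$, where $\ma S_0$ is a field and $\ma S_0[X]\subset\ma S_n\subset\ma S_0[[X]]$. It is closed under permuting variables, setting a variable to zero, reciprocals of units, derivatives, antiderivatives, real and imaginary parts of the complexification, and translation by points of $\ma S_0^n$ in the domain of convergence.
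\item[(K2)] (1.15, 1.22, 1.24, 2.14, 3.13, 5.8) $\ia$ is closed under composition and compositional inverses. It contains the algebraic series and the series of $\exp X$, $\log(1+X)$, $\sin X$ and $\cos X$. The field $\ik$ is real closed, contains $\pi$ and is closed under $\exp$ and $\log$.
\item[(K3)] (3.14--3.16, 4.1) $\ma R$ is an o-minimal elementary extension of $\widetilde{\ia}(\exp)$. So the definable constants are the elements of $\ik$, and $\IA_{\exp}$ consists of the integrals of the integrable definable functions. Definable functions are piecewise given by terms in the ring operations, the restricted functions, $\exp$ and $\log$.
\item[(K4)] (3.5, 3.7, 3.11) A function $f(x,y)$, $y\in\IR$, definable in $\ma R_0$ is piecewise given by terms in the ring operations, the restricted functions and rational powers. Moreover, there is a cell decomposition such that on each cell that is not a graph over the $x$-space
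$$f=m_0\,V(m_1,\ldots,m_l),\qquad m_j=b_j(x)|y-\theta(x)|^{q_j}.$$
Here $q_j\in\IQ$, the cells and $b_j,\theta$ are definable in $\ma R_0$, $|m_j|\le1$ for $j\ge1$, and $V$ is a restricted function with values in $[1/K,K]$ on the cube.
\end{itemize}

\section{Arrays}

\subsection{Integrated Algebraic Functions}

\st{1.1 Definition}
A real analytic function on an open set $U\subset\IR^n$ is an {\bf $\ia$-function} if its Taylor series at every point of $U\cap\ik^n$ belongs to $\ia_n$. We apply this componentwise to maps, identifying $\IC$ with $\IR^2$.

\st{1.2 Lemma}
{\it (1) If $U$ is connected, it suffices to check one point of $U\cap\ik^n$. In particular, a series in $\ia_n$ gives an $\ia$-function on its complex domain of convergence.

\noindent(2) Sums, products, reciprocals, compositions and local analytic inverses of $\ia$-functions are $\ia$-functions.

\noindent(3) If $f$ is an $\ia$-function near $U\times[0,1]$ then $\int_0^1f(x,t)\,dt$ is an $\ia$-function on $U$.}
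\pf
(1): Every point of $U$ has a neighbourhood $V$ such that the Taylor series at any point of $V$ represents the function on all of $V$. By translation, either all or none of the Taylor series at points of $V\cap\ik^n$ lie in $\ia_n$. Now use that $\ik^n$ is dense and $U$ is connected.

(2): This follows from (K1), (K2) and (1).

(3): Let $a\in U\cap\ik^n$. Subdivide $[0,1]$ by rational points $t_j$ so finely that the Taylor series at $(a,t_j)$ converges near $\{a\}\times[t_j,t_{j+1}]$. On each piece take the antiderivative, translate, and set the last variable to zero.
\eop

\subsection{Arrays and Index Functions}

\st{1.3 Definition}
A function $a:\IN_0^d\to\IR$ is an {\bf array} if $\sum_\nu a(\nu)X^\nu\in\ia_d$. A function $g:\IN_0^d\to\IN_0$ is an {\bf index function} if $g(\nu)\le K(|\nu|+1)$ and $[w=g(\nu)]$ is an array in $(\nu,w)$.

\medskip
Arrays grow at most exponentially, and for $d=0$ they are the elements of $\ik$. One may permute variables and add dummy variables. Polynomials over $\ik$, $[x\le y]$, $\binom xy$ and $\lambda^x$ for $\lambda\in\ik$ are arrays, because their generating series are rational. For the same reason affine functions with coefficients in $\IN_0$ are index functions.

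\st{1.4 Lemma}
{\it (1) Sums and pointwise products of arrays are arrays.

\noindent(2) If $a(\nu,\mu)$ is an array with $|a(\nu,\mu)|\le K^{|\nu|+1}\rho^{|\mu|}$ then $\sum_\mu a(\nu,\mu)$ is an array.

\noindent(3) Arrays are closed under substitution of index functions and under {\bf bounded sums} $\sum_{w\le g(\nu)}a(\nu,w)$, where $g$ is an index function.

\noindent(4) If $b(\nu,j)$ is an array and $|a(\nu)-b(\nu,j)|\le K^{|\nu|+1}\rho^j$ then $a$ is an array.}
\pf
(1): For generating series $A,B$ and a small rational $r>0$, the generating series of the product is given by Hadamard's integral
$$\int_{[0,1]^d}A\big((re^{2\pi it_j})_j\big)\,B\big((X_je^{-2\pi it_j}/r)_j\big)\,dt.$$
Apply Lemma 1.2.

(2): The point with coordinates $0$ for $\nu$ and $1$ for $\mu$ lies in the domain of convergence. Translate to it and set the variables belonging to $\mu$ to zero.

(3): The bound in (2) holds for every array vanishing for $|\mu|>K(|\nu|+1)$. Apply this first to $a(\mu)\prod_j[\mu_j=g_j(\nu)]$ and then to $a(\nu,w)[w\le g(\nu)]$.

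(4): Apply (2) to $b(\nu,j+1)-b(\nu,j)$.
\eop

\subsection{Multiplication of Indices}

\st{1.5 Proposition}
{\it The function $[mn=w]$ is an array.}
\pf
{\bf Step 1:} {\it The function $\wp(z;\omega_1,\omega_2)$ is an $\ia$-function.}

For $g=(g_2,g_3)\in\IC^2$ near $(4,0)$, a basis $\omega(g)$ of the lattice with invariants $g$ is obtained by integrating $(4x^3-g_2x-g_3)^{-1/2}$ along two fixed closed polygons with vertices in $\IQ(i)$. By Lemma 1.2, $\omega$ is an $\ia$-function. The Eisenstein series recover $g$ holomorphically from $\omega(g)$. So $\omega$ is locally biholomorphic, and its inverse is an $\ia$-function. By the differential equation of $\wp$ we have $\wp=t^{-2}$ near $z=0$, where $t=t(z,g)$ is the inverse of
$$z=t\int_0^1\big(1-g_2(st)^4/4-g_3(st)^6/4\big)^{-1/2}ds.$$
Hence $\wp$ is an $\ia$-function on a nonempty open set. By Lemma 1.2(1) it is one on the connected set given by $\mathrm{Im}(\omega_2/\omega_1)>0$ and $z\notin\IZ\omega_1+\IZ\omega_2$.

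\smallskip\noindent
{\bf Step 2:} {\it The product $(W;q):=\prod_{m\ge0}(1-Wq^m)$ belongs to $\ia_2$.}

With $u=e^{2\pi iz}$, $q=e^{2\pi i\tau}$ and $|q|<|u|<1$ we have (see [19, I.6])
$$\frac{\wp(z;1,\tau)}{(2\pi i)^2}=\frac1{12}+\sum_{n\ge1}nu^n+\sum_{m,n\ge1}nq^{mn}(u^n+u^{-n}-2).$$
Put $q=uv$. The right side becomes a real power series in $(u,v)$ converging on the unit bidisc. By Step 1 it is an $\ia$-function near $(1/2,1/2)$, so it belongs to $\ia_2$. For $n\ge1$ its coefficient at $u^{w+n}v^w$ is $n\,[n\mbox{ divides }w]$. We multiply this array twice by the coefficient array of $-\log(1-X)$. This shows that $\ia_2$ contains
$$\sum_{n\ge1,\,m\ge0}W^nq^{mn}/n=-\log(W;q).$$

\noindent
{\bf Step 3:} Kronecker's identity, a special case of Ramanujan's ${}_1\psi_1$ sum [8, (5.2.1)], states that for $|q|<|x|,|y|<1$
$$\sum_{m,n\ge0}x^ny^mq^{mn}-\sum_{m,n\ge1}x^{-n}y^{-m}q^{mn}
=\frac{(q;q)^2\,(xy;q)\,(q/(xy);q)}{(x;q)\,(q/x;q)\,(y;q)\,(q/y;q)}.$$
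Put $q=xyz$. Both sides become power series in $(x,y,z)$, and the right side lies in $\ia_3$ by Step 2. For $m,n,w\ge0$ the coefficient of the left side at $x^{n+w}y^{m+w}z^w$ is $[mn=w]$.
\eop

\st{1.6 Corollary}
{\it Index functions are closed under composition. They include $\max(x-y,0)$, $\min(xy,z)$, $\lfloor\sqrt x\rfloor$, and the quotient and remainder of $x$ by $y$ (set to $0$ for $y=0$).}
\pf
The first claim follows from Lemma 1.4(3). The function $[xy\le z]=\sum_{w\le z}[xy=w]$ is an array. Each of the graphs in question is a Boolean combination of such conditions with affine arguments.
\eop

\section{Arrays and Threshold Circuits}

Let $\BIT(x,p)$ say that the binary digit of $x$ at $2^p$ is $1$. We use the following facts about DLOGTIME-uniform $\TC$.
\begin{itemize}
\item[(T1)] ([1]) For $Q\subset\IN_0^d$ in $\TC$ there is a sentence $\varphi$, built from $=$, $<$, $\BIT$ and unary predicates $P_1,\ldots,P_d$ by Boolean connectives, existential quantifiers and majority quantifiers, with the following property. Whenever $n\ge2$ and all $\nu_j<2^n$, we have $\nu\in Q$ if and only if $\varphi$ holds in $\{0,\ldots,n-1\}$ with $P_j(p)$ read as $\BIT(\nu_j,p)$.
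\item[(T2)] ([10, Theorem 1.17]) A single first order formula defines $\BIT$ on all sets $\{0,\ldots,n-1\}$ from $<$ and the graphs of addition and multiplication.
\item[(T3)] ([9], see also [11]) $\TC$-functions are closed under composition and under evaluating polynomially many instances in parallel. They include comparison, division with remainder, and iterated sums and products of integers. By Kronecker substitution they include iterated sums and products of densely written rational polynomials in a fixed number of variables.
\end{itemize}

\subsection{From Circuits to Arrays}

We first simulate quantifiers at the price of an extra index of polynomial size.

\st{2.1 Definition}
Let $c\in\IN$. A function $a:\IN_0^d\to\IR$ has {\bf delay $c$} if there are an array $b$ and a constant $K$ with $a(\nu)=b(\nu,M)$ for all $M\ge K(|\nu|+1)^c$.

\medskip
Arrays have every delay. By Lemma 1.4, the functions of a fixed delay are closed under sums, products, substitution of index functions and bounded sums.

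\st{2.2 Lemma}
{\it For every array $a$ there is an array $\tilde a$ with $\tilde a(\nu,m,M)=a(\nu)^m$ whenever $M\ge(m+1)|\nu|^2$.}
\pf
Let $\|\nu\|^2:=\sum_j\nu_j^2$. The condition $w=\|\nu\|^2$ is equivalent to $w=\sum_j\min(\nu_j^2,w+1)$. Hence $F:=\sum_\nu a(\nu)X^\nu Y^{\|\nu\|^2}$ and $1/(1-WF)$ belong to $\ia$.

Suppose that $\nu^{(1)}+\ldots+\nu^{(m)}=m\nu$ and $\sum_l\|\nu^{(l)}\|^2=m\|\nu\|^2$. Then $\sum_l\|\nu^{(l)}-\nu\|^2=0$. So the coefficient of $1/(1-WF)$ at $W^mX^{m\nu}Y^{m\|\nu\|^2}$ is $a(\nu)^m$. In these exponents replace every product $xy$ by $\min(xy,M)$. They become index functions, and their values do not change if $M\ge(m+1)|\nu|^2$.
\eop

\st{2.3 Lemma}
{\it (1) If $a$ has delay $c$ and takes integer values with $0\le a(\nu)\le K(|\nu|+1)^2$, then $[a(\nu)=0]$ has delay $2c+2$.

\noindent(2) Let $[P(\nu,p)]$ have delay $c$ and let $n(\nu)$ be an index function. Applying an existential or a majority quantifier over $p<n(\nu)$ gives a truth value of delay $2c+2$.}
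\pf
(1): Take $b$ as in Definition 2.1. With $K$ large put $k:=K(|\nu|+1)^2$ and $L:=K(|\nu|+1)^c$. The coefficient of $X^k$ in $(1-X)^{Y-1}\in\ia_2$ is
$$\prod_{l=1}^k(1-Y/l)=\sum_{m\le k}\kappa(k,m)Y^m,$$
so $\kappa$ is an array. By Lemma 2.2,
$$[a(\nu)=0]=\sum_{m\le k}\kappa(k,m)\,\tilde b\big((\nu,L),m,M\big)\quad\mbox{for }M\ge(k+1)(|\nu|+L)^2.$$
For such $M$ we may replace $k$ and $L$ by $\min(k,M)$ and $\min(L,M)$, which are index functions of $(\nu,M)$.

(2): The sum $S:=\sum_{p<n}[P(\nu,p)]$ has delay $c$. The two truth values are $1-[S=0]$ and $\sum_{t\le n}[2t>n]\,[(S-t)^2=0]$.
\eop

The delay can be removed by cutting the input into short blocks. This gives Theorem C.

\st{2.4 Theorem}
{\it If $Q\subset\IN_0^d$ belongs to $\TC$ then $[\nu\in Q]$ is an array. In particular, every $\TC$-function $g:\IN_0^d\to\IN_0$ with $g(\nu)\le K(|\nu|+1)$ is an index function.}
\pf
By (T2) with $n=x+p+2$ and Lemma 2.3, $[\BIT(x,p)]$ has some delay $c_0$. Hence $[B=2^\ell]$ has some delay $c_1$.

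Take $\varphi$ from (T1), and let $C\ge2$ be a power of $2$ to be chosen later. Consider $\ell\in\IN_0$ and $x=(x_{jt})$, where $1\le j\le d$ and $0\le t<C$. Let $\tau(\ell,x)$ be the truth value of $\varphi$ in $\{0,\ldots,C\ell-1\}$ when
$$[P_j(p)]=\sum_{t<C}\big[\lfloor p/\ell\rfloor=t\big]\,\big[\BIT(x_{jt},p\bmod\ell)\big].$$
Whatever $C$ is, all atomic formulas have delay $c_0$ as functions of $\ell$, $x$ and their free variables. By Lemma 2.3, $[B=2^\ell]\,\tau(\ell,x)$ has a delay $c$ depending only on $c_0$, $c_1$ and the quantifier depth of $\varphi$. The array and the constant in Definition 2.1 depend on $C$, but $c$ does not. So we can fix $C\ge c$.

Iterating the integer square root shows that $R:=\lfloor(|\nu|+1)^{1/C}\rfloor$ is an index function. There is exactly one $\ell$ with $R<2^\ell\le2R$, and it satisfies $\nu_j<(R+1)^C\le2^{C\ell}$. Let $x_{jt}(\nu,B)$ be the digit of $\nu_j$ at $B^t$ in base $B$. This is an index function by Corollary 1.6, and
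$$[\nu\in Q]=\sum_{R<B\le2R}\ \sum_{\ell\le2R}[B=2^\ell]\,\tau\big(\ell,x(\nu,B)\big).$$
In this sum $B$, $\ell$ and all $x_{jt}$ are at most $2R$, and $R^c\le|\nu|+1$. So the summand equals $b\big(B,\ell,x(\nu,B),K(|\nu|+1)\big)$ for an array $b$ and a suitable $K$. We are done by Lemma 1.4(3).
\eop

\subsection{From Arrays to Circuits}

\st{2.5 Proposition}
{\it For $\sum_\alpha a_\alpha X^\alpha\in\ia_n$ there is a $\TC$-function that computes, from $\alpha$ and $p$ given in unary, a rational number within $2^{-p}$ of $a_\alpha$.}
\pf
Call a convergent series with this property feasible. By (K1) it suffices to show that the feasible series form a convergent Analysis system. The feasible constants form a field by (T3). They include the coefficients of feasible series, and polynomials over them are feasible.

Let $s:=|\alpha|+p+1$. For sums, products, operations on the variables, derivatives, antiderivatives and complexification, the coefficient at $X^\alpha$ of the result is obtained from the Taylor polynomials of order $s$ of the data by the operations in (T3). The same holds for the reciprocal of $f=a_0(1-h)$ with $h(0)=0$, which agrees with $a_0^{-1}\sum_{m\le s}h^m$ up to order $s$.

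For the translation by a feasible point $z$ in the domain of convergence, the coefficient is $\sum_{\beta\ge\alpha}\binom\beta\alpha a_\beta z^{\beta-\alpha}$. Choose $\varepsilon>0$ such that the series converges absolutely at $(1+\varepsilon)r$, where $r_j:=|z_j|+\varepsilon$. We have $\binom\beta\alpha|z^{\beta-\alpha}|\le\varepsilon^{-|\alpha|}r^\beta$. So the terms with $|\beta|>L$ contribute at most $K\varepsilon^{-|\alpha|}(1+\varepsilon)^{-L}$, and we may truncate at some $L=O(s)$.

In each case we evaluate a polynomial of degree $O(s)$ in polynomially many feasible data. The data and the partial derivatives of the polynomial near them are bounded by $2^{s^{O(1)}}$. Hence it suffices to know the data to $s^{O(1)}$ binary places, and (T3) applies.
\eop

\section{Moderate Functions}

\subsection{Regular Sequences}

We write $\langle\nu\rangle:=|\nu|+2$.

\st{3.1 Definition}
A sequence $a:\IN_0^d\to\IR$ is {\bf admissible} if it is bounded and $a(\nu)^m$ is an array in $(\nu,m)$. It is {\bf regular} if the following holds:
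\begin{itemize}
\item[(R1)] $a(\nu)/\langle\nu\rangle^C$ is admissible for some $C$.
\item[(R2)] A $\TC$-function computes, from $\nu$ and $q\in\IN$ in binary, an integer $p$ with $|a(\nu)-p/q|\le1/q$.
\end{itemize}
Regular sequences are arrays, as one sees by taking $m=1$.

\st{3.2 Lemma}
{\it (1) The admissible sequences form a $\ik$-algebra. If $F$ is a restricted function and $a_1,\ldots,a_n$ are admissible with values in $[-1,1]$, then $F(a_1,\ldots,a_n)$ is admissible.

\noindent(2) If $g\le h$ are index functions with $h\ge1$ then $g/h$ is admissible.

\noindent(3) Let $p:\IN_0^d\to\IZ$ be a $\TC$-function with $|p(\nu)|\le K\langle\nu\rangle^C$. Then $p/\langle\nu\rangle^C$ is admissible. If $p\ge0$ then $2^{-p}$ is admissible.}
\pf
(1): Write $1/(1-WF(X))=\sum c(m,\alpha)W^mX^\alpha$. Cauchy's inequalities give $|c(m,\alpha)|\le K^m\rho^{|\alpha|}$. So $F(a)^m=\sum_\alpha c(m,\alpha)a^\alpha$ is an array by Lemma 1.4(2). Multiplication by elements of $\ik$ preserves admissibility, so sums and products are covered after rescaling.

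(2): Let $x,y\in\IN_0$ with $x+y\ge1$, and put $L:=y+(1-z)x$ for small $z$. Then
$$\sum_{m\ge0}\Big(\frac x{x+y}\Big)^mz^m=\frac{x+y}L=(x+y)\cdot\int_0^1e^{-tL}dt\cdot\sum_{j\ge0}e^{-jL}.$$
The generating series of the last two factors with respect to $(x,y)$ are
$$\int_0^1\frac{dt}{(1-Xe^{-t(1-z)})(1-Ye^{-t})}\qquad\mbox{and}\qquad G(X,Y,e^{z-1},e^{-1}),$$
where $G$ has the coefficient $[x+y\ge1]\sum_{j\le u+v}[jx=u][jy=v]$ at $X^xY^yU^uV^v$. This coefficient is an array with values in $\{0,1\}$. So both generating series lie in $\ia_3$. Multiplying series in $z$ amounts to a bounded sum. Hence $[x+y\ge1](x/(x+y))^m$ is an array. Substitute $x=g$ and $y=h-g$.

(3): We may assume $p\ge0$. Write $p=\sum_{l\le C}d_l\langle\nu\rangle^l$ with $0\le d_l<\langle\nu\rangle$ for $l<C$ and $0\le d_C\le K$. The $d_l$ are index functions by Theorem 2.4. Now $p/\langle\nu\rangle^C$ is a polynomial in $1/\langle\nu\rangle$, $d_C/K$ and the $d_l/\langle\nu\rangle$ with $l<C$, so (1) and (2) apply. Finally, $2^{-pm}=\sum_w[p(\nu)m=w]2^{-w}$ is an array by Theorem 2.4 and Lemma 1.4(2).
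\eop

The next lemma uses rounding to recover the factor $\langle\nu\rangle^C$ lost in (R1).

\st{3.3 Lemma}
{\it A bounded regular sequence is admissible.}
\pf
Let $|a|\le K$ and let $C$ be as in (R1). Add an index $j$ and put $N:=\langle(\nu,j)\rangle$. By (R2) with $q=N^2$ and Lemma 3.2(3) there is an admissible $r(\nu,j)$ with $|a-r|\le N^{-2}$. Let $\ell$ be minimal with $N\le2^\ell$. Then $\ell$ and $2^\ell$ are index functions, and $2^\ell\le N^2$. By Lemma 3.2 the sequence
$$\delta:=\frac{a-r}{2^{C\ell}}=\frac a{\langle\nu\rangle^C}\Big(\frac{\langle\nu\rangle}{2^\ell}\Big)^C-r\Big(\frac1{2^\ell}\Big)^C$$
is admissible. Therefore
$$b(\nu,m,j):=\sum_{k\le m}[k\ell\le N]\binom mk r^{m-k}\,\delta^k\,2^{C\min(k\ell,N)}$$
is an array. It is the binomial expansion of $a^m=(r+(a-r))^m$ without the terms with $k\ell>N$. For those terms $|a-r|^k\le2^{-k\ell}<2^{-N}$. Hence $|a^m-b|\le(K+2)^m2^{-j}$, and Lemma 1.4(4) applies.
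\eop

Let $E(x):=e^{-1/x}$ for $x>0$ and $E(x):=0$ for $x\le0$.

\st{3.4 Proposition}
{\it The regular sequences form a $\ik$-algebra that contains the polynomially bounded integer valued $\TC$-functions. It is closed under applying restricted functions to sequences with values in $[-1,1]$. If $a$ is regular then so are $\sin a$, $\cos a$ and $E(a)$. If moreover $a\ge1/K$ then so are $1/a$ and $\log a$.}
\pf
In the first two statements (R1) follows from Lemmas 3.2 and 3.3. Condition (R2) follows from (T3) and Proposition 2.5, where a restricted function is replaced by its Taylor polynomial of order $O(\log(2q))$. Also $2^{-p}$ is regular for $p\ge0$ as in Lemma 3.2(3).

We now use (R2) to select such integers $p$. For sine and cosine choose $p$ with $|a/(2\pi)-p|\le1$, and apply the restricted functions $\sin(2\pi X)$ and $\cos(2\pi X)$. If $a\ge0$, choose $p\ge0$ with $|a/\log2-p|\le1$. Then $e^{-a}=2^{-p}\cdot2^{p-a/\log2}$ is regular. For $1/a$ and $\log a$ we may assume $a\ge1$. From an approximation of $a$ within $1/10$ we compute $p\ge0$ with $b:=2^{-p}a\in[1/2,3/2]$. Then $1/b$ and $\log b$ are restricted functions of $2(b-1)$, and we have $1/a=2^{-p}/b$ and $\log a=p\log2+\log b$.

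For $E(a)$ put $N:=\langle(\nu,j)\rangle$, compute $p$ with $|a-p/N|\le1/N$, and let $t:=[p\ge2]$. If $t=1$ then $Na\ge1$, and if $t=0$ then $a\le2/N$. So
$$b(\nu,j):=t\exp\big(-N/(tNa+1-t)\big)$$
is regular, takes values in $[0,1]$ and satisfies $|E(a)^m-b^m|\le me^{-j/2}$. By Lemmas 3.3 and 1.4(4), $E(a)$ is admissible. Taking $j$ of order $\log(2q)$ gives (R2).
\eop

\subsection{Definition and Closure Properties}

\st{3.5 Definition}
A smooth function $\Phi:\IR^n\to\IR$ is {\bf moderate} if the following holds:
\begin{itemize}
\item[(M1)] $|\partial^\alpha\Phi(x)|\le\big((|\alpha|+2)(|x|+2)\big)^{C(|\alpha|+1)}$ for some $C$ and all $\alpha,x$.
\item[(M2)] $\Phi(a_1,\ldots,a_n)$ is regular whenever $a_1,\ldots,a_n$ are regular.
\end{itemize}
Given any set $Z$ and a map $w:Z\to\IR^n$, a function $h:Z\to\IR$ is {\bf moderate in $w$} if $h=\Phi\circ w$ for a moderate $\Phi$. We put $\Lambda:=2+\sum_jw_j^2$.

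\medskip
Let $\chi(x):=E(x)/(E(x)+E(1-x))$. It equals $0$ for $x\le0$ and $1$ for $x\ge1$.

\st{3.6 Proposition}
{\it Compositions of moderate functions are moderate. Polynomials over $\ik$, $\sin$, $\cos$, $E$ and $\chi$ are moderate. If $h,h_1,\ldots,h_l$ are moderate in $w$, then so are
\begin{itemize}
\item[(1)] $F(h_1,\ldots,h_l)$, if $F$ is a restricted function and all $|h_j|\le1$;
\item[(2)] $1/h$, $\log h$ and $h^q$ for $q\in\IQ$, if $h\ge\Lambda^{-C}$;
\item[(3)] $e^h$, if $e^h\le\Lambda^C$;
\item[(4)] every function whose restrictions to $\{h\le1\}$ and $\{h\ge0\}$ are moderate in $w$.
\end{itemize}}
\pf
Let $\Psi=(\Psi_1,\ldots,\Psi_l)$ satisfy (M1), and let $F$ be smooth near $\Psi(\IR^n)$ and satisfy (M1) on that set. A derivative of order $k$ of $F\circ\Psi$ is a sum of at most $(l+k)^k$ terms. Each term is a derivative of $F$ of order at most $k$, evaluated at $\Psi$, times derivatives of the $\Psi_j$ of positive orders adding up to $k$. Hence $F\circ\Psi$ satisfies (M1).

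The bound (M1) holds for polynomials, $\sin$, $\cos$ and $E$ on $\IR$; for $E$, Cauchy's inequalities on $|z-x|\le x/2$ give $|E^{(k)}|\le K^kk!^2$. It also holds for restricted functions on the cube, and for $1/x$ and $\log x$ on $[1/K,\infty[$. By Proposition 3.4, applying any of these functions to moderate functions with values in the stated sets gives a moderate function. This includes $\chi$, whose denominator is at least $e^{-2}$.

In (1)--(4) we must extend from $w(Z)$ to $\IR^n$. We use the letters $h,h_j,\Lambda$ also for moderate functions on $\IR^n$ representing them.

(1): Take a rational $\varepsilon>0$ such that $F((1+\varepsilon)X)$ is restricted. Replace $h_j$ by $h_j\,\chi((1+\varepsilon-h_j^2)/\varepsilon)$. This is bounded by $1+\varepsilon$ everywhere and is unchanged on $w(Z)$.

(2), (3): The function $1+(\Lambda^Ch-1)\chi(2\Lambda^Ch-1)$ is at least $1/2$ everywhere and equals $\Lambda^Ch$ where $h\ge\Lambda^{-C}$. This gives $1/h$ and $\log h$. Then (3) follows from $e^h=e\Lambda^CE\big(1/(1+C\log\Lambda-h)\big)$. Finally $h^q=e^{q\log h}$, and $h$ is bounded by a power of $\Lambda$ by (M1).

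(4): If $\Phi_0,\Phi_1$ represent the two restrictions, take $(1-\chi(h))\Phi_0+\chi(h)\Phi_1$.
\eop

\st{3.7 Lemma}
{\it The function $\lambda(u,s):=\log\big(1+E(u)e^{1-s}\big)$ on $[0,1]\times\IR$ is moderate in $(u,s)$. The functions $\sigma(s):=1/(1+e^{-s})$ and $\sigma'=\sigma(1-\sigma)$ are moderate.}
\pf
Put $p:=(1-s)u-1$, so that $\lambda=\log(1+e^{p/u})$ for $u>0$. From $1=(1-s)u-p$ we get $p^2+u^2\ge1/(1+(1-s)^2)$. So $h:=p/\sqrt{p^2+u^2}$ is moderate in $(u,s)$.

Where $h\le-3/5$ we have $-p\ge\Lambda^{-C}$ and $\lambda=\log(1+E(-u/p))$. Where $h\ge-4/5$ we have $u>0$ and $g:=p/u\ge-4/3$. There $1/u=1-s-g\le|s|+3$ and $\lambda=g+\log(1+e^{-g})$. So both restrictions are moderate in $(u,s)$, and Proposition 3.6(4) applies with $5h+4$. Finally $\sigma(s)=e^{-\lambda(1,s)}$.
\eop

\subsection{Integration}

\st{3.8 Proposition}
{\it Let $H:\{2,3,\ldots\}\times\IR^n\to\IR$ be moderate in its arguments $(N,s)$ and vanish for $\max_j|s_j|\ge N^C$. If $I\in\IR$ satisfies
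$$\Big|I-\int_{\IR^n}H(N,s)\,ds\Big|\le K\rho^N\quad\mbox{for all }N,$$
then $I\in\ik$.}
\pf
By (M1) the $N$-th derivatives of $H(N,\cdot)$ have $L^1$-norm at most $N^{C_1N}$ for some $C_1\in\IN$. So its Fourier transform at $\zeta$ is bounded by $N^{C_1N}(\max_j|\zeta_j|)^{-N}$. Let $D:=C_1+1$ and
$$a_N:=N^{-Dn}\sum_{s\in N^{-D}\IZ^n}H(N,s).$$
By Poisson's summation formula, $a_N$ differs from the integral by $O(N^{-N})$.

The lattice points that contribute are among the points
$$s_j=N^{-D}\sum_{l=0}^{C+D}d_{jl}N^l-N^C,\qquad 0\le d_{jl}<N,$$
and each of them occurs once. As functions of $(N-2,d)$, the quantities $N$, $1/N$ and $s_j$ are regular. By (M2), $N^{-Dn}H(N,s)$ is regular and hence an array. So the bounded sum $a_N$ is an array in $N-2$. Apply Lemma 1.4(4).
\eop

\section{Moderate Functions and O-Minimality}

\subsection{Valuations}

We write points of $\IR^n$ as $(x,y)$ with $y\in\IR$. Let $\IU$ be an $\aleph_1$-saturated elementary extension of $\ma R$. We use compactness in the following form: if a family of definable sets covers $\IU^n$, then finitely many of them cover $\IR^n$.

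For $a,b\in\IU$ write $a\preceq b$ if $|a|\le K|b|$ for some $K\in\IN$. Write $a\asymp b$ if $a\preceq b\preceq a$, and $a\prec b$ if $b\preceq a$ fails. We call $a$ bounded if $a\preceq1$ and infinite otherwise. Let $v$ be the associated valuation, and $v(\IF)$ the value group of a subfield $\IF$.

A subfield containing $\ik$ is {\bf closed} if it is closed under restricted functions and under rational powers of positive elements. By (K4) it is then closed under all functions definable in $\ma R_0$. By $\IF\langle z\rangle$ we denote the closed subfield generated by $\IF$ and $z$.

\st{4.1 Lemma}
{\it Let $\IF$ be closed and $z\in\IU\setminus\IF$.

\noindent(1) Every element of $\IF\langle z\rangle$ has the form $m_0V(m_1,\ldots,m_l)$ with $V$ as in (K4), where $m_j=b_j|z-\theta|^{q_j}$ with $b_j,\theta\in\IF$, and $|m_j|\le1$ for $j\ge1$.

\noindent(2) If $v(z-\theta)\notin v(\IF)$ for some $\theta\in\IF$ then $v(\IF\langle z\rangle)=v(\IF)\oplus\IQ v(z-\theta)$. Otherwise $v(\IF\langle z\rangle)=v(\IF)$.

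\noindent(3) If $u\in\IF$ is bounded then $e^u\in\IF$. If $u\in\IF$ is positive and $u\asymp1$ then $\log u\in\IF$.}
\pf
(1): The element is $f(b,z)$ for a tuple $b$ from $\IF$ and $f$ definable in $\ma R_0$. Since $z\notin\IF$, the cell in (K4) containing $(b,z)$ is not a graph.

(2): This follows from (1). In the first case note that $v(z-\theta')$ equals $v(z-\theta)$ or $v(\theta-\theta')$ for every $\theta'\in\IF$.

(3): After rescaling $u$ by a rational number, use the restricted functions $\exp(KX)$ and $\log(1+X/2)$.
\eop

For a point $(\xi,\eta)\in\IU^{n-1}\times\IU$ let $\IM$ be the definable closure of $\xi$, and $\IL$ that of $(\xi,\eta)$. Both are closed subfields, stable under $\exp$ and $\log$. If $\eta\in\IM$ then $(\xi,\eta)$ lies on the graph of a definable function of $x$.

If $\eta\notin\IM$, then every $\IM$-definable subset of $\IU$ containing $\eta$ contains an open interval around $\eta$ with endpoints in $\IM\cup\{\pm\infty\}$. In this case $f(\xi,\eta)':=(\partial f/\partial y)(\xi,\eta)$ defines a derivation on $\IL$ that vanishes on $\IM$. We write $m^\dagger:=m'/m$.

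\subsection{Antiderivatives up to a Bounded Factor}

\st{4.2 Proposition}
{\it Let $f:\IR^n\to\IR_{\ge0}$ be definable. Up to a null set, $\{f>0\}$ is a finite disjoint union of open definable cells, on each of which there is a definable $C^1$-function $g$ with $f/K\le\partial g/\partial y\le Kf$.}
\pf
By compactness and $C^1$-cell decomposition it suffices to show the following: if $\eta\notin\IM$ and $0\ne f\in\IL$, then $g'\asymp f$ for some $g\in\IL$.

\smallskip\noindent
{\bf Claim:} Let $u,m\in\IL$ with $u\preceq1$, $m\ne0$ and $v(m)\notin v(\IM)$. Then $u'\prec m^\dagger$. In particular $m^\dagger\neq0$.

\smallskip\noindent
{\bf Proof of the claim:}
Otherwise $|u|\le K$ and $|m^\dagger|\le K|u'|$ for some $K$. View $u$ and $m$ as $\IM$-definable functions of $y$. The inequalities hold on an interval around $\eta$ with endpoints in $\IM\cup\{\pm\infty\}$, on which $u$ and $m$ are $C^1$, $m$ has no zero, and $u$ is monotone. Choose $\eta_*\in\IM$ in this interval. Comparing derivatives gives $|\log|m(\eta)/m(\eta_*)||\le2K^2$. So $m\asymp m(\eta_*)\in\IM$, a contradiction.
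\hfill$\blacksquare_{\rm Claim}$

\smallskip
By (K3), $f$ is the value of a term at $(\xi,\eta)$. Let $\IF$ be the closed subfield generated by $\IM$, $\eta$ and the values of all subterms. By the chain rule, $\{h\in\IF\mid h'\in\IF\}$ is a closed subfield, and by induction on subterms it contains these generators. So $\IF$ is stable under the derivation. By Lemma 4.1(2), the $\IQ$-vector space $v(\IF)/v(\IM)$ has finite dimension. If it is zero then $f\asymp b$ for some $b\in\IM$, and we take $g=b\eta$.

Otherwise consider the nonzero $m\in\IF$ with $v(m)\notin v(\IM)$. If $m_1,\ldots,m_l$ are such elements and the $v(m_j^\dagger)$ are distinct, then the $v(m_j)$ are linearly independent modulo $v(\IM)$. Indeed, a nontrivial relation $\prod|m_j|^{q_j}=bu$ with $b\in\IM$ and $u\asymp1$ would give $u'\asymp\sum q_jm_j^\dagger\asymp m_k^\dagger$ for some $k$, against the claim. So $v(m^\dagger)$ takes only finitely many values. Choose $m_0$ among these elements with $\delta:=m_0^\dagger\preceq m^\dagger$ for all such $m$, and put $h:=f/\delta\in\IF$.

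If $h\asymp b$ for some $b\in\IM$, take $g=b\log|m_0|$. If not, then $u:=\delta/h^\dagger$ is bounded, so $u'\prec\delta$ by the claim. For $g:=uh$ we get $g'=u'h+\delta h\asymp f$.
\eop

\subsection{Moderate Parametrization}

A {\bf band} is a set $\{(x,y)\mid x\in B,\ \alpha(x)<y<\beta(x)\}$, where $B\subset\IR^{n-1}$ and $\alpha,\beta:B\to\IR$ are definable and $\alpha<\beta$. We use the coordinates $(x,s)\in B\times\IR$ on it given by $y=\alpha+(\beta-\alpha)\sigma(s)$.

\st{4.3 Definition}
A function is {\bf moderate on a band} if it is moderate in $(c(x),s)$ for some bounded definable map $c:B\to\IR^l$. A definable function is {\bf tame} on a definable set $S$ if it is moderate on every band contained in $S$.

\medskip
Tameness passes to definable subsets. On a graph every function is tame. Since finitely many maps $c$ can be combined into one, Proposition 3.6 applies to the functions that are moderate on a band.

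\st{4.4 Lemma}
{\it Let $b,\theta_0,\ldots,\theta_r$ be definable functions of $x$, let $\varepsilon_j\in\{\pm1\}$ and $q_j\in\IQ$. Assume that on the definable set $S$
$$y_0:=\varepsilon_0(y-\theta_0)>0,\qquad y_j:=\varepsilon_j(\log y_{j-1}-\theta_j)\ge1\quad(1\le j\le r),$$
and that $m:=b\,y_0^{q_0}\cdots y_r^{q_r}$ satisfies $0<m\le1$. Then $m$ is tame on $S$.}
\pf
Fix a band in $S$. For a function $z$ on it let $z^*(x)$ be its value at $s=0$. We first note:

\smallskip
$(*)$ If $z\ge1$ is definable and $z-z^*$ is moderate on the band, then so are $\log z-\log z^*$ and $1/z$.

\smallskip\noindent
Indeed, $1/z^*$ is a bounded definable function of $x$, so $z/z^*=1+(z-z^*)/z^*$ is moderate on the band. Moreover $z^*/z\le1+|z-z^*|\le\Lambda^C$. Now use Proposition 3.6(2).

Replacing $y$ by $-y$ and $s$ by $-s$ if necessary, we assume $\varepsilon_0=1$. Then $\theta_0\le\alpha$. Put $c:=(\alpha-\theta_0)/(\beta-\theta_0)\in[0,1[$, and let $u(x)\in[0,1]$ be defined by $c=eE(u)$. We have $y_0=(\beta-\theta_0)(1+ce^{-s})/(1+e^{-s})$. Therefore
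$$\log y_0-\log y_0^*=\lambda(u,s)-\lambda(1,s)-\log\frac{1+c}2,$$
which is moderate on the band by Lemma 3.7. Since $y_j-y_j^*=\varepsilon_j(\log y_{j-1}-\log y_{j-1}^*)$, induction and $(*)$ show the same for all $\log y_j-\log y_j^*$. So $(*)$ applies to $z:=1-\log m$, and $m=eE(1/z)$ is moderate on the band.
\eop

\st{4.5 Theorem}
{\it Let $f:\IR^n\to\IR$ be bounded and definable. Then $\IR^n$ is a finite union of definable sets on each of which $f$ is tame.}
\pf
By compactness it suffices to find such a set containing a given point $(\xi,\eta)$, and we may assume $\eta\notin\IM$. Let $\ma B\subset\IL$ be the set of values $g(\xi,\eta)$, where $g$ is tame on some definable set containing $(\xi,\eta)$. It is a ring, contains the bounded elements of $\IM$, and is closed under $E$ and restricted functions.

Call a closed subfield of $\IL$ {\bf good} if its bounded elements lie in $\ma B$. We show that $\IL$ is good. This proves the theorem, since we may intersect with the set $\{f=g\}$.

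\smallskip\noindent
{\bf Step 1: Adjoining one element.}
Let $\IF$ be good and $z\in\IL\setminus\IF$. By Lemma 4.1(1), $\IF\langle z\rangle$ is good as soon as $\ma B$ contains all bounded elements $b|z-\theta|^q$ with $b,\theta\in\IF$ and $q\in\IQ$.

If $z>0$ and $v(z)\notin v(\IF)$, it suffices to check this for $\theta=0$. Indeed, $|z-\theta|^q$ is $z^q(1-\theta/z)^q$ with $\theta\prec z$, or $|\theta|^q(1-z/\theta)^q$ with $z\prec\theta$, and $(1-X/2)^q$ is a restricted function.

\smallskip\noindent
{\bf Step 2: Logarithms.}
Put $z_0:=\eta$. As long as there is $\theta_j\in\IM$ with $v(z_j-\theta_j)\notin v(\IM)$, put $\eta_j:=|z_j-\theta_j|$ and $z_{j+1}:=\log\eta_j$. For every $\theta\in\IM$ the element $z_{j+1}-\theta$ is infinite, since otherwise $\eta_j\asymp e^\theta\in\IM$. So by Lemma 4.4, after division by a nonzero integer, $\ma B$ contains every bounded element of the form
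$$b\,\eta_0^{q_0}\cdots\eta_{r-1}^{q_{r-1}}|z_r-\theta|^{q_r}\qquad(b,\theta\in\IM,\ q_j\in\IQ).\eqno(**)$$

Suppose that the construction stops at $z_r$. Let $\IF:=\IM\langle z_r\rangle$. It is good by Step 1, and $v(\IF)=v(\IM)$.

Suppose that it does not stop. For $j\ge1$ the two summands in $\log\eta_j=\theta_{j+1}\pm\eta_{j+1}$ have different valuations. So $1\prec\eta_{j+1}\preceq\log\eta_j\prec\eta_j$. It follows that the $v(\eta_j)$ are linearly independent modulo $v(\IM)$. Indeed, if $\prod_{j=k}^r\eta_j^{q_j}\asymp b\in\IM$ with $q_k\ne0$, taking logarithms would give $v(\eta_{k+1})\in v(\IM)$. By Lemma 4.1(2), each nonzero element of $\IM\langle\eta_0,\ldots,\eta_r\rangle$ is therefore the product of an element of $\IM$, rational powers of $\eta_0,\ldots,\eta_r$, and an element $u\asymp1$ of that field. By Step 1, $(**)$ and induction on $r$, all these fields are good. Let $\IF$ be their union.

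In both cases $\IF$ is good and contains $\IM$ and some $z_r$. By the description of $v(\IF)$ and Lemma 4.1(3), it is stable under $\log$.

\smallskip\noindent
{\bf Step 3: Exponentials.}
By Zorn's lemma enlarge $\IF$ to a maximal good subfield of $\IL$ that is stable under $\log$. Suppose that $h\in\IF$ and $z:=e^h\notin\IF$. Then $v(z)\notin v(\IF)$. Otherwise $h-\log b$ would be bounded for some positive $b\in\IF$, and Lemma 4.1(3) would give $z\in\IF$.

Let $b\in\IF$ and $0<bz^q\le1$. Then $w:=1-\log b-qh$ lies in $\IF$ and $w\ge1$. So $bz^q=eE(1/w)\in\ma B$. By Step 1, $\IF\langle z\rangle$ is good. By Lemma 4.1(2),(3) it is stable under $\log$. This contradicts maximality.

Hence $\IF$ is stable under $\exp$. From $z_j=\theta_j\pm e^{z_{j+1}}$ we get $\eta\in\IF$, and so $\IF=\IL$ by (K3).
\eop

Let $\Omega\subset\IR^n$ be a bounded open cell, given by $\alpha_j<x_j<\beta_j$ with functions $\alpha_j,\beta_j$ of $x_1,\ldots,x_{j-1}$. The equations $x_j=\alpha_j+(\beta_j-\alpha_j)\sigma(s_j)$ define a bijection $\varphi_\Omega:\IR^n\to\Omega$. The function $J_\Omega:=\prod_j(\beta_j-\alpha_j)\circ\varphi_\Omega$ is bounded. Substituting one variable at a time gives
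$$\int_\Omega f\,dx=\int_{\IR^n}(f\circ\varphi_\Omega)\,J_\Omega\prod_j\sigma'(s_j)\,ds$$
for integrable $f$.

\st{4.6 Corollary}
{\it Let $S\subset\IR^n$ be bounded and definable, and let $f_1,\ldots,f_l$ be bounded definable functions on $S$. Up to a null set, $S$ is a finite disjoint union of open definable cells $\Omega$ such that $J_\Omega$ and all $f_k\circ\varphi_\Omega$ are moderate.}
\pf
We use induction on $n$. For $n=0$ the functions are constants from $\ik$. For $n>0$, Theorem 4.5 and cell decomposition reduce to an open cell with base $B$ on which
$$f_k\big(x,\alpha+(\beta-\alpha)\sigma(s)\big)=\Phi_k(c(x),s),$$
with $\Phi_k$ moderate and $c$ bounded and definable. Apply the inductive hypothesis to $B$, the components of $c$, and $\beta-\alpha$. Then compose.
\eop

\section{Integrated Algebraic Numbers and Exponential Periods}

We first reduce to bounded integrands on bounded domains.

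\st{5.1 Proposition}
{\it Let $f:\IR^n\to\IR$ be definable and integrable, and let $0\le m\le n$. There are an integrable definable function $\Delta\ge0$ on $\IR^m$ and a bounded definable function $u$ on $\IR^m\times\,]0,1[^{\,n-m}$ such that for almost all $x\in\IR^m$
$$\int_{\IR^{n-m}}f(x,t)\,dt=\Delta(x)\int_{]0,1[^{\,n-m}}u(x,t)\,dt.$$}
\pf
For $m=n$ take $\Delta=|f|$ and $u=\mathrm{sign}\,f$. To pass from $m$ to $m-1$, write points of $\IR^m$ as $(x,y)$ and apply Proposition 4.2 to $\Delta$. Let $\Omega$ be one of the cells and $g$ the corresponding function.

The interval $g(x,\Omega_x)$ has length at most $K\int\Delta(x,y)\,dy$, which is finite for almost all $x$. Let $\Delta_\Omega(x)$ be this length where it is finite, and $0$ elsewhere. Then $\Delta_\Omega$ is definable and integrable. The substitution $g(x,y)=\inf g(x,\Omega_x)+\tau\Delta_\Omega(x)$ gives, for almost all $x$,
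$$\int_{\Omega_x}\Delta(x,y)\int u(x,y,t)\,dt\,dy=\Delta_\Omega(x)\int_0^1\!\!\int u_\Omega(x,\tau,t)\,dt\,d\tau.$$
Here $u_\Omega:=u\Delta/(\partial g/\partial y)$, set to $0$ where $\Delta_\Omega=0$, is bounded and definable. The new functions are $\sum_\Omega\Delta_\Omega$ and $\sum_\Omega\Delta_\Omega u_\Omega/\sum_\Omega\Delta_\Omega$, with $0/0:=0$.
\eop

Let $\psi(x):=\chi(2-x^2)$. It is moderate, equals $1$ on $[-1,1]$ and vanishes outside $]-2,2[$. We obtain Theorem A.

\st{5.2 Theorem}
{\it The integral of an integrable definable function belongs to $\ik$. Hence $\IA_{\exp}=\IA$ and $\gamma\in\IA$.}
\pf
By Proposition 5.1 with $m=0$ and Corollary 4.6, the integral is a $\ik$-linear combination of integrals $I=\int_{\IR^n}G(s)\prod_j\sigma'(s_j)\,ds$ with $G$ bounded and moderate. Put
$$H(N,s):=G(s)\prod_j\sigma'(s_j)\psi(s_j/N).$$
Since $\sigma'(s)\le e^{-|s|}$, we have $I-\int H(N,s)\,ds=O(e^{-N})$. So $I\in\ik$ by Proposition 3.8. For the last statement use $\gamma=-\int_0^\infty e^{-t}\log t\,dt$.
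\eop

Next we establish Theorem B.

\st{5.3 Theorem}
{\it If $f,g:\IR^n\to\IR$ are definable and $g$ is integrable, then $\int_{\IR^n}ge^{if}\,dx\in\ik(i)$.}
\pf
Sine and cosine are definable on every interval $[-K,K]$. So Theorem 5.2 handles the integral over any definable set on which $f$ is bounded.

\smallskip\noindent
{\bf Step 1: Normal form.}
Up to a null set, decompose $\IR^n$ into open definable sets on which $f$ is $C^1$ and is either constant or has a nowhere vanishing partial derivative. In the second case decompose further into cells, taking that variable as the last one. On each open cell, replacing that variable by $f$ is a definable $C^1$-change of coordinates. So we may assume that $f$ is the first coordinate $t$. By Proposition 5.1 with $m=1$ the integral is
$$\int_\IR e^{it}\Delta(t)\int_{]0,1[^{\,n-1}}u(t,x')\,dx'\,dt.$$
Since $\Delta$ is definable and integrable, it tends to $0$ at $\pm\infty$. By symmetry it suffices to treat $t>R$, where $R\in\IN$ is so large that $\Delta$ is bounded there.

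Put $x_1:=1/t$ and apply Corollary 4.6 to $\Delta(1/x_1)u(1/x_1,x')$ on $]0,1/R[\,\times\,]0,1[^{\,n-1}$. On cells with $\alpha_1>0$ the phase is bounded. On a cell with $\alpha_1=0$ we have $t=b(1+e^r)$, where $b:=1/\beta_1\in\ik$ and $r:=-s_1$. Up to the factor $b^2e^{ib}\in\ik(i)$, its contribution is
$$I=\int_0^\infty e^{ib\tau}W(\log\tau)\,d\tau,\qquad W(r)=\int_{\IR^{n-1}}G(r,s')\prod_{j\ge2}\sigma'(s_j)\,ds'.$$
Here $G$ is bounded and moderate with $|G(r,s')|\le K\Delta(b(1+e^r))$. In particular $W(\log\tau)$ is integrable and tends to $0$ as $\tau\to\infty$.

\smallskip\noindent
{\bf Step 2: The tail.}
For $D\in\IN$ put $U_N(r):=W(r)\chi(r-D\log N)$ and
$$T_N:=\int_0^\infty e^{ib\tau}U_N(\log\tau)\,d\tau.$$
The integrand vanishes for $\tau\le N^D$. We use (M1) for $G$ and $\chi$, the bound $\sigma'(s)\le e^{-|s|}$, and the fact that $\chi'$ is supported in $[0,1]$. They give
$$|U_N^{(k)}(r)|\le\big((k+2)(|r|+2)\big)^{C_1(k+1)},$$
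with $C_1$ independent of $N$ and $D$. We have
$$(d/d\tau)^N=\tau^{-N}\partial_r(\partial_r-1)\cdots(\partial_r-N+1),$$
and the absolute values of the coefficients of this polynomial in $\partial_r$ add up to $N!$. Any fixed power of $2+\log\tau$ is $O(\tau^{1/2})$. So for $\tau\ge1$ the $N$-th derivative of $U_N(\log\tau)$ is bounded by $N^{C_2N}\tau^{-N/2}$, with $C_2$ independent of $N$ and $D$.

Integrate by parts $N$ times. The boundary terms vanish by Step 1 and the bounds on $U_N^{(k)}$. For $N\ge4$ we get
$$|T_N|\le b^{-N}N^{C_2N}\int_{N^D}^\infty\tau^{-N/2}\,d\tau\le b^{-N}N^{(C_2-D/4)N}.$$
We fix $D$ so large that $T_N=O(e^{-N})$.

\smallskip\noindent
{\bf Step 3: The main part.}
Let $H(N,r,s')$ be the function
$$e^r\exp(ibe^r)\,G(r,s')\,\chi(r+N+1)\big(1-\chi(r-D\log N)\big)\prod_{j\ge2}\sigma'(s_j)\psi(s_j/N).$$
By Proposition 3.6(3), $e^r$ is moderate in $(N,r)$ on the set $\{r\le D\log N+1\}$. Outside this set the factor $1-\chi(r-D\log N)$ vanishes. So the real and imaginary parts of $H$ are moderate in $(N,r,s')$. They satisfy the support condition of Proposition 3.8.

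Without the factors $\chi(r+N+1)$ and $\psi(s_j/N)$, the integral of $H$ over $(r,s')$ would be $I-T_N$. These factors change it by $O(N^De^{-N})$. Proposition 3.8 gives $I\in\ik(i)$.
\eop

\st{5.4 Corollary}
{\it (1) Every exponential period in the sense of [13] belongs to $\IA(i)$.

\noindent(2) For $s\in\IA(i)$ we have $\Gamma(s)\in\IA(i)$ if $\mathrm{Re}\,s>0$, and $\zeta(s)\in\IA(i)$ if $\mathrm{Re}\,s>1$.

\noindent(3) Liouville's number $\sum_{k\ge1}10^{-k!}$ belongs to $\IA$.}
\pf
(1): Such a period is an absolutely convergent integral $\int(g_1+ig_2)e^{f_1}e^{if_2}\,dx$ with real functions $f_j,g_j$ that are semialgebraic over $\IQ$. Apply Theorem 5.3 to $g_1e^{f_1}$ and $g_2e^{f_1}$.

(2): Apply Theorem 5.3 to $\Gamma(s)=\int_0^\infty t^{s-1}e^{-t}dt$ and to $\Gamma(s)\zeta(s)=\int_0^\infty t^{s-1}(e^t-1)^{-1}dt$.

(3): The set of factorials is in $\TC$ by (T3). Evaluate the series from Theorem 2.4 at $1/10$.
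\eop

\st{5.5 Comment}
The minimality of $\ia$ was used only in Proposition 2.5. So Theorems 5.2 and 5.3 hold, with the same proofs, for every convergent Analysis system whose series satisfy the conclusion of that proposition. We make no claim about arbitrary convergent Analysis systems. Our results do not decide whether $\gamma$ is a period. They show that this cannot be refuted by separating $\gamma$ from $\IA$.

\vspace{1cm}
\noindent{\bf References}

{\footnotesize
\begin{itemize}
\item[(1)] D. A. M. Barrington, N. Immerman, H. Straubing: On uniformity within $\mathrm{NC}^1$. {\it J. Comput. System Sci.} {\bf 41} (1990), 274--306.
\item[(2)] G. Binyamini, O. Carmon, D. Novikov: Logarithmic--exponential preparation in sharply o-minimal structures. arXiv:2609.20668.
\item[(3)] J. Commelin, P. Habegger, A. Huber: Exponential periods and o-minimality. arXiv:2007.08280.
\item[(4)] G. Comte, J.-M. Lion, J.-P. Rolin: Nature log-analytique du volume des sous-analytiques. {\it Illinois J. Math.} {\bf 44} (2000), 884--888.
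\item[(5)] L. van den Dries: Tame Topology and O-minimal Structures. Cambridge University Press, 1998.
\item[(6)] L. van den Dries, A. Macintyre, D. Marker: The elementary theory of restricted analytic fields with exponentiation. {\it Ann. of Math. (2)} {\bf 140} (1994), 183--205.
\item[(7)] L. van den Dries, P. Speissegger: O-minimal preparation theorems. In: Model Theory and Applications, Quad. Mat. {\bf 11}, Aracne, 2002, 87--116.
\item[(8)] G. Gasper, M. Rahman: Basic Hypergeometric Series. Second edition, Cambridge University Press, 2004.
\item[(9)] W. Hesse, E. Allender, D. A. M. Barrington: Uniform constant-depth threshold circuits for division and iterated multiplication. {\it J. Comput. System Sci.} {\bf 65} (2002), 695--716.
\item[(10)] N. Immerman: Descriptive Complexity. Springer, 1999.
\item[(11)] E. Je\v r\'abek: Root finding with threshold circuits. {\it Theoret. Comput. Sci.} {\bf 462} (2012), 59--69.
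\item[(12)] T. Kaiser: Periods, power series, and integrated algebraic numbers. {\it Math. Ann.} {\bf 390} (2024), 2043--2074. arXiv:2211.01269.
\item[(13)] M. Kontsevich, D. Zagier: Periods. In: Mathematics Unlimited -- 2001 and Beyond, Springer, 2001, 771--808.
\item[(14)] J.-M. Lion, J.-P. Rolin: Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles. {\it Ann. Inst. Fourier} {\bf 47} (1997), 859--884.
\item[(15)] A. Opris: On preparation theorems for $\IR_{\mathrm{an},\exp}$-definable functions. arXiv:2112.08161.
\item[(16)] J. Pila: Mild parameterization and the rational points of a Pfaff curve. {\it Comment. Math. Univ. St. Pauli} {\bf 55} (2006), 1--8.
\item[(17)] J. H. Reif, S. R. Tate: On threshold circuits and polynomial computation. {\it SIAM J. Comput.} {\bf 21} (1992), 896--908.
\item[(18)] M. Rosenlicht: The rank of a Hardy field. {\it Trans. Amer. Math. Soc.} {\bf 280} (1983), 659--671.
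\item[(19)] J. H. Silverman: Advanced Topics in the Arithmetic of Elliptic Curves. Springer, 1994.
\item[(20)] K. Tent, M. Ziegler: Computable functions of reals. {\it M\"unster J. Math.} {\bf 3} (2010), 43--66.
\item[(21)] M. Yoshinaga: Periods and elementary real numbers. arXiv:0805.0349.
\end{itemize}}

\end{document}
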